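# Moduli of singular rational curves: Existence and projectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stack of integral rational curves of arithmetic genus $d$ has an open substack that contains a nodal curve and admits a proper good moduli space if and only if $d\le 2$. We also prove that, for $d\ge 6$, the proper moduli spaces of unibranch rational curves constructed by Dai, Halpern-Leistner, Sun, Tang and Veliz are not projective. In fact, no other choice of stability that retains a cuspidal curve gives a projective space.

## 1. Introduction

In order to parameterize the singularities with a given normalization, Ishii studied moduli of subrings of finite colength [Ish80]; see also van der Wyck's spaces of crimpings [vdW10]. Dai, Halpern-Leistner, Sun, Tang and Veliz recently gave a global version of this construction [DHSTV26]. For the projective line, it yields a proper algebraic space
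$$X_d:=\operatorname{Crimp}^d(\mathbb P^1),$$
whose points are the finite birational morphisms $\mathbb P^1\to C$ onto curves of arithmetic genus $d$. Forgetting the parameterization gives the stack of singular rational curves
$$\mathcal R_d:=[X_d/\mathrm{PGL}_2].$$

This stack is not separated, so a moduli space requires a stability condition. As noted in [DHSTV26], no ample line bundle on $X_d$ is available for Geometric Invariant Theory (GIT). The authors work instead with the closed substack $\mathcal R_d^{\mathrm{uni}}$ of curves with unibranch singularities. On it they construct a family of $\Theta$-stratifications, in the sense of [HL14], whose semistable loci have proper good moduli spaces. Two questions remain:

1. Is there a proper moduli space when singularities with several branches are allowed?
2. Are the moduli spaces of unibranch curves projective?

In this paper, we show that both answers are negative outside small genus, regardless of how stability is defined.

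**Main Theorem.** *Let $k$ be an algebraically closed field of characteristic zero.*

1. *The stack $\mathcal R_d$ has an open substack that contains a nodal curve and admits a proper good moduli space if and only if $d\le 2$.*
2. *Let $d\ge 6$. Suppose an open substack of $\mathcal R_d^{\mathrm{uni}}$ contains a curve with $d$ ordinary cusps and admits a proper good moduli space $M$. Then $M_{\mathrm{red}}$ is not projective.*

Part (1) holds for every $d\geq 1$. We make no claim about the projectivity of the unibranch spaces for $d\le 5$.

**Corollary 1.1.** *For $d\ge6$, none of the moduli spaces of semistable unibranch curves of [DHSTV26] is projective. For $d\ge3$, no $\Theta$-stratification of $\mathcal R_d$ has a semistable locus with a proper good moduli space.*

*Remark.* For stacks of Gorenstein curves, obstructions to good moduli spaces are studied in [GMP26], and non-projective good moduli spaces appear in [BDP26]. The study of all invariant open sets with complete quotient goes back to Białynicki-Birula and Sommese [BS83].

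Both parts of the theorem are caused by non-Gorenstein curves. For Part (1), consider a rational curve with $d+1$ points glued transversally. It is a limit of nodal curves in many ways, one for each tree on these points. Degenerating along a star shows that this curve must be excluded from any separated moduli space. Degenerating along a path shows that it must be included in any proper one.

For Part (2), we let a ramphoid cusp degenerate to the singularity $k[[u^3,u^4,u^5]]$. This gives a ruled surface whose map to $X_d$ is ramified along a section. A line bundle pulled back from $X_d$ must satisfy a first-order condition along this section, and the condition rules out ampleness. Obstructions of this kind are familiar from Hartshorne's non-projective scheme [Har77, Exercise III.5.9] and from Keel's nef and big line bundle that is not semiample [Kee99, §3].

### Outline of the paper

In Section 2, we describe families of crimpings by spaces of differentials and record what a proper good moduli space implies about their limits. In Section 3, we prove Part (1) of the Main Theorem. In Section 4, we prove Part (2) and deduce Corollary 1.1.

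### Notation

We write $G=\mathrm{PGL}_2$ and $\Omega=\Omega_{\mathbb P^1}$, and let $\lambda(u)\in G$ be the map $x\mapsto ux$. Using $\mathrm{SL}_2$ in place of $G$, as in [DHSTV26], does not change good moduli spaces. The scheme structure on $\mathcal R_d^{\mathrm{uni}}$ plays no role in our arguments.

We let $K=\bigcup_n k((t^{1/n}))$, with absolute value $|\cdot|$, valuation ring $R$ and maximal ideal $\mathfrak m$. A bar denotes reduction modulo $\mathfrak m$.

## 2. Crimpings and their limits

In this section, we fix the description of $X_d$ used in our computations and prove a convexity property of limits (Lemma 2.2).

### 2.1. Subalgebras and differentials

Let $E\subset\mathbb P^1_T$ be a relative effective divisor. Let $B\subset\mathcal O_E$ be an $\mathcal O_T$-subalgebra such that $Q:=\mathcal O_E/B$ is locally free of rank $d$. Pinching $E$ to $\operatorname{Spec}B$ defines a morphism $T\to X_d$, and every field-valued point of $X_d$ arises in this way [DHSTV26, §2.1]. The morphism is unchanged if we enlarge $E$ and replace $B$ by its preimage. The bundle $Q$ is pulled back from a universal bundle on $X_d$, which we also call $Q$.

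The residue pairing identifies $H^0(\Omega(E))$ with the dual of $\mathcal O_E/\mathcal O_T$. Thus $B$ is equivalent to its annihilator
$$W\subset H^0(\Omega(E)),$$
a subbundle of rank $d$. We call $W$ the *space of forms* of the crimping. As a space of rational differentials, it is independent of $E$.

Being a subalgebra is a closed condition. So if $T$ is reduced, a subbundle $W$ that defines a family of crimpings over a dense open set defines one over all of $T$.

**Definition 2.1.** We use the following three families.

1. *Nodal curves.* Gluing $q_j$ to $p_j$, for $2d$ distinct points, gives
$$W=\Big\langle d\log\frac{x-q_j}{x-p_j}\Big\rangle_{j=1}^d.$$
2. *Contractions.* For a divisor $E$ of degree $d+1$, take $B=\mathcal O_T$, so that $W=H^0(\Omega(E))$. This defines $\varepsilon\colon\operatorname{Sym}^{d+1}\mathbb P^1\to X_d$.
3. *Cuspidal curves.* For a divisor $D$ of degree $d$, let $B$ be the kernel of the surjection $\mathcal O_{2D}\to\Omega|_D$, $f\mapsto df$. This defines $\gamma\colon\operatorname{Sym}^d\mathbb P^1\to X_d$.

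The morphisms $\varepsilon$ and $\gamma$ are equivariant and injective, hence finite. The curve $\gamma(D)$ is unibranch, and it has $d$ ordinary cusps when $D$ is reduced.

### 2.2. Limits

Since $X_d$ is proper, each $\xi\in X_d(K)$ has a reduction $\bar\xi\in X_d(k)$. By §2.1, its space of forms consists of the reductions of those forms of $\xi$ that have Gauss norm at most $1$.

The reduction depends on the coordinate. Coordinates on $\mathbb P^1_K$ modulo $G(R)$ are the *vertices* of the usual tree of closed discs. The disc with center $\zeta$ and radius $|\rho|$ corresponds to the coordinate $y=(x-\zeta)/\rho$. We write $\xi_v$ for the reduction at a vertex $v$; it is well defined up to $G(k)$.

Let $o$ be the vertex of the coordinate $x$. Every other vertex lies in a *direction* $z\in\mathbb P^1(k)$. After a change of coordinate over $k$ making $z$ finite, such a vertex is a disc with $\zeta\in R$, $\bar\zeta=z$ and $|\rho|<1$.

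Suppose $U$ is a locally closed invariant subspace of $X_d$ and $[U/G]\to M$ is a good moduli space. Then $U\to M$ is affine, by Serre's criterion [Alp13, Proposition 3.3]. Part (2) of the next lemma is a form of S-completeness [AHH23].

**Lemma 2.2.** *Let $U\subset X_d$ be an invariant open subspace such that $[U/G]$ has a proper good moduli space $M$. Let $\xi\in U(K)$.*

1. *There is a vertex $v$ with $\xi_v\in U$.*
2. *Suppose that $\xi$ and $\xi'=\lambda(\rho)\xi$ both lie in $U(R)$, where $0<|\rho|<1$. Then $\lambda(\sigma)\xi\in U(R)$ whenever $|\rho|<|\sigma|<1$, and*
$$\lim_{u\to0}\lambda(u)\bar\xi=\lim_{u\to\infty}\lambda(u)\bar\xi'.$$
3. *If $\xi_v,\xi_w\in U$ for vertices $v,w$ in different directions, then $\xi_o\in U$.*

*Proof.* The image of $\xi$ in $M$ extends over $R$. By semistable reduction for good moduli spaces [AHH23, Theorem A.8], this extension lifts to $[U/G]$ after a finite extension of the field of definition. As $K$ is algebraically closed, this proves (1).

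For (2), the points $\xi$ and $\xi'$ have the same image in $M(R)$, because $M$ is separated. Write $U\times_M\operatorname{Spec}R=\operatorname{Spec}A$. Grade $A$ so that $f(\lambda(u)\xi)=u^jf(\xi)$ for $f\in A_j$. For such $f$,
$$|f(\xi)|\le1\qquad\text{and}\qquad|\rho^jf(\xi)|\le1.$$
Hence $|\sigma^jf(\xi)|\le1$, which is the first assertion.

The same inequalities show that $A_j$ vanishes at $\bar\xi$ for $j<0$, and at $\bar\xi'$ for $j>0$. So both limits exist in $\operatorname{Spec}A$. Each is the point at which $A_j$ vanishes for $j\ne0$ and $f\in A_0$ takes the value $f(\bar\xi)$.

For (3), use an element of $G(R)$ to move the centers of the two discs to $0$ and $\infty$. Then $\lambda(\rho^{-1})\xi$ and $\lambda(\rho')\xi$ lie in $U(R)$ for some nonzero $\rho,\rho'\in\mathfrak m$. Now apply (2) to $\lambda(\rho^{-1})\xi$. ∎

## 3. Existence of proper good moduli spaces

In this section, we prove Part (1) of the Main Theorem. One further curve enters the argument. For $d\ge2$ and $c\in k^*$, consider the space of forms
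$$\Big\{\,h(y)\frac{dy}{y^2}\ :\ h=\sum_{j=0}^dh_jy^j,\quad h_0=c\,h_d\Big\}.\tag{3.1}$$
It arises as a limit in Proposition 3.2, so it defines a point $C_*\in X_d$. Rescaling $y$ shows that the orbit of $C_*$ is independent of $c$. For $d=2$, it is the tacnodal curve.

**Proposition 3.1 (Stars).** *Let $d\ge2$, and let $U$ be as in Lemma 2.2. Then $U$ is disjoint from the image of $\varepsilon$.*

**Proposition 3.2 (Paths).** *Let $d\ge2$, and let $a_0,\dots,a_d\in k$ be general. Choose distinct points $q_0,\dots,q_{d-1},p_1,\dots,p_d\in R$ with $\bar q_i=a_i$ and $\bar p_i=a_i$. Let $\xi\in X_d(K)$ be the nodal curve obtained by gluing $q_{j-1}$ to $p_j$ for $1\le j\le d$. Then:*

1. *Every $\xi_v$ lies in the image of $\varepsilon$ or in the closure of $G\cdot C_*$. Moreover, $\xi_o=\varepsilon(\sum[a_i])$.*
2. *For each $1\le i\le d-1$, there is a vertex $v$ in direction $a_i$ with $\xi_v\in G\cdot C_*$.*

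We first deduce the negative half of Part (1) from these propositions.

*Proof of the Main Theorem (1) for $d\ge3$.* Suppose that $U$ contains a nodal curve and that $[U/G]$ has a proper good moduli space. The tuples allowed in Proposition 3.2 are Zariski dense in $K^{2d}$, so we may choose $\xi\in U(K)$.

By Lemma 2.2(1), some $\xi_v$ lies in $U$. By Propositions 3.1 and 3.2(1), it lies in the closure of $G\cdot C_*$. Since $U$ is open and invariant, $C_*\in U$.

As $d\ge3$, Proposition 3.2(2) gives limits in $U$ in both directions $a_1$ and $a_2$. Lemma 2.2(3) then gives $\varepsilon(\sum[a_i])=\xi_o\in U$. This contradicts Proposition 3.1. ∎

### 3.1. Degeneration along a star

*Proof of Proposition 3.1.* Suppose that $U$ meets the image of $\varepsilon$. Then for general $a_j,b_j\in k$, with $1\le j\le d$, it contains
$$\varepsilon\Big(\sum[a_j]+[\infty]\Big)\qquad\text{and}\qquad\varepsilon\Big([0]+\sum[b_j]\Big).$$
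Let $\xi$ be the nodal curve obtained by gluing $a_j$ to $b_j/t$. Its forms are spanned by $d\log\frac{x-a_j}{tx-b_j}$. Therefore the two displayed points are the reductions of $\xi$ and $\lambda(t)\xi$. Both of these points then lie in $U(R)$, and Lemma 2.2(2) gives
$$\varepsilon(d[0]+[\infty])=\varepsilon([0]+d[\infty]).$$
This is false for $d\ge2$. ∎

### 3.2. Degeneration along a path

*Proof of Proposition 3.2.* Put
$$\omega_j=d\log\frac{x-q_{j-1}}{x-p_j},\qquad V=\bigoplus_{j=1}^dR\,\omega_j.$$
The forms $\bar\omega_j$ are a basis of $H^0(\Omega(\sum[a_i]))$, which identifies $\xi_o$. This is a complete linear system of degree $d-1$. Its vanishing orders at every point are therefore $0,\dots,d-1$.

Let $v$ be a vertex in direction $z$. We may assume that $z$ is finite and that $v$ has coordinate $y=(x-\zeta)/\rho$.

*Step 1: $z\notin\{a_1,\dots,a_{d-1}\}$.* At most one of the glued points reduces to $z$. Write $\omega\in V$ as $g\,dx/(x-p)$ if there is such a point $p$, and as $g\,dx$ otherwise. Expand
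$$g=\sum_{j\ge0}g_j(x-\zeta)^j,\qquad g_j\in R.$$
By the vanishing orders above, $\omega\mapsto(g_0,\dots,g_{d-1})$ is an isomorphism $V\to R^d$.

For $\omega\notin\mathfrak mV$, the terms of degree at most $d-1$ have Gauss norm at least $|\rho|^{d-1}$ in the coordinate $y$. The remaining terms have norm at most $|\rho|^d$, so they disappear in the reduction. Thus the numerators in the limit are exactly the polynomials of degree at most $d-1$. These form a complete linear system, so $\xi_v$ lies in the image of $\varepsilon$.

*Step 2: $z=a_i$ with $1\le i\le d-1$.* Put $p=p_i$, $q=q_i$, $\tau=q-p$ and $s=p-\zeta$, so that $\tau,s\in\mathfrak m$. Write
$$\omega=\sum_jc_j\omega_j=\frac{g\,dx}{(x-p)(x-q)},\qquad g=\sum_{j\ge0}g_j(x-\zeta)^j,\quad g_j\in R.$$
The reductions $\bar g$ have vanishing orders $1,\dots,d$ at $z$. Hence $(g_1,\dots,g_d)$ are coordinates on $V$. Write $c_i=\sum_{j=1}^d\psi_jg_j$, with $\psi_j\in R$.

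We claim that $\psi_d$ is a unit. The element of $V$ with coordinates $(0,\dots,0,1)$ reduces to a nonzero multiple of
$$\eta=\frac{(x-a_i)^{d-1}\,dx}{\prod_{l=0}^d(x-a_l)}.$$
The coefficient of $\bar\omega_i$ in $\eta$ is
$$\sum_{j<i}\operatorname{Res}_{a_j}\eta=\sum_{j<i}\frac{(a_j-a_i)^{d-2}}{\prod_{l\ne i,j}(a_j-a_l)}.$$
Only the term $j=0$ has a pole along $a_0=a_d$. So the sum is nonzero for general $a_0,\dots,a_d$, which proves the claim.

Since $\operatorname{Res}_p\omega=-c_i$, we have $g(p)=\tau c_i$. Also $g(p)=\sum_{j\le d}g_js^j+s^{d+1}\chi(\omega)$ for an $R$-linear map $\chi\colon V\to R$. Put $p'=s/\rho$ and $h_j=\rho^jg_j$. Then the polynomials $h=\sum_{j\le d}h_jy^j$ coming from $V\otimes K$ form the hyperplane
$$\sum_{j=0}^d\Phi_jh_j=0,\qquad\Phi_0=1,\qquad\Phi_j=e_j\,p'^{\,j}-\tau\rho^{-j}\psi_j\quad(j\ge1),\tag{3.2}$$
where $e_j\in1+\mathfrak m$.

As in Step 1, the terms of $g$ of degree greater than $d$ disappear in the reduction. Let $P,P'\in\mathbb P^1(k)$ be the reductions of $p,q$ in the coordinate $y$. The space of forms of $\xi_v$ is then a hyperplane in
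$$H^0\big(\Omega([P]+[P']+d[\infty])\big)\simeq k[y]_{\le d}.$$
Its equation is obtained by scaling (3.2) to have norm one and reducing. If this equation is $h(P)=0$ or $h_d=0$, the hyperplane is a complete linear system, and $\xi_v$ lies in the image of $\varepsilon$.

*Step 3: Reduction of (3.2).* Put $A=\tau\rho^{-d}\psi_d$. Since $\psi_d$ is a unit, $|\tau\rho^{-j}\psi_j|<|A|$ for $j<d$. There are four cases.

- *$|p'|\le1$ and $|A|\ne1$.* The equation is $h(P)=0$ if $|A|<1$, and $h_d=0$ if $|A|>1$.
- *$|p'|\le1$ and $|A|=1$.* The equation is $h(P)=\bar Ah_d$. Since $|\tau|=|\rho|^d<|\rho|$, we have $P'=P$. After translating $y$, we obtain (3.1). This case occurs for $\zeta=p$ and $\rho^d=\tau$, which proves (2).
- *$|p'|>1$ and $|A|\ne|p'|^d$.* The coefficient $\Phi_d$ is strictly the largest, so the equation is $h_d=0$.
- *$|p'|>1$ and $|A|=|p'|^d$.* Now $|\tau|=|s|^d<|s|$. Hence $P=P'=\infty$, and $|\Phi_j|=|p'|^j$ for $j<d$. The equation has the form $\alpha h_{d-1}+\beta h_d=0$.

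It remains to treat the last case when $\alpha\ne0$. After translating $y$, the space of forms is
$$\langle dy,\ y\,dy,\ \dots,\ y^{d-2}dy,\ y^ddy\rangle.\tag{3.3}$$
For $c=(-1)^d$, the numerators in (3.1) have the basis consisting of $(y-1)^d$ and $y(y-1)^j$ for $0\le j\le d-2$. Their vanishing orders at $y=1$ are $0,\dots,d-2,d$. So (3.3) is the reduction of the constant family $C_*$ in the coordinate $(y-1)/t$. It therefore lies in the closure of $G\cdot C_*$, which proves (1). ∎

### 3.3. Arithmetic genus at most two

We use the following criterion of Alper, Fedorchuk, Smyth and van der Wyck [AFSW13, Proposition 4.3].

> Let $\mathcal X\to\mathcal Y$ be a finite surjection of stacks of finite type. Suppose that $\mathcal Y$ is a global quotient stack admitting local quotient presentations. If $\mathcal X$ has a proper good moduli space, then so does $\mathcal Y$.

By [AHR20], the hypothesis on $\mathcal Y$ holds for $[U/G]$ whenever $U\subset X_d$ is an invariant open subspace with reductive stabilizers.

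*Proof of the Main Theorem (1) for $d\le2$.* For $d=1$, the nodal locus is a single open orbit with reductive stabilizer. Its preimage under $\varepsilon$ is the complement of a conic in $\mathbb P^2$, whose good quotient is a point. So the criterion applies.

For $d=2$, let $\Sigma$ be the projective variety of triples $(f_1,f_2,\Lambda)$, where $\Lambda$ is a pencil of binary quadrics and $f_1,f_2$ are members of $\Lambda$. The spaces of forms $\Lambda\cdot dx/(f_1f_2)$ define an equivariant morphism $\nu\colon\Sigma\to X_2$. The resulting curve is as follows.

- If $f_1,f_2$ are coprime, it has two singularities, each a node or a cusp.
- If $f_1=f_2$ and $\Lambda$ has no base point, it has a tacnode or a ramphoid cusp, according as $f_1$ is reduced or not.
- If $\Lambda$ has a base point, it lies in the image of $\varepsilon$.

By the classification of curve singularities with $\delta\le2$, every point of $X_2$ occurs. The roots of $f_1f_2$ are poles of the space of forms, so $\nu$ is finite.

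Let $U\subset X_2$ be the locus of curves with only nodes, cusps and tacnodes. It is open, because $\Sigma^\circ:=\nu^{-1}(U)$ is open. Its stabilizers preserve a finite set of at least two points, so they are reductive. Consider the invariant surjective morphism
$$j=\frac{\operatorname{Disc}(f_1)\operatorname{Disc}(f_2)}{\operatorname{Res}(f_1,f_2)}\colon\ \Sigma^\circ\to\mathbb P^1.$$

The set $\{j\ne\infty\}$ is the complement of an ample divisor in $\mathbb P^2\times\mathbb P^2$. The set $\{j\ne0\}$ is closed in a product of three complements of plane conics, one for each of $f_1,f_2,\Lambda$. Hence $j$ is affine.

The general fiber of $j$ is a single orbit, so every invariant rational function is a function of $j$. Since $j$ is surjective, $(j_*\mathcal O)^G=\mathcal O_{\mathbb P^1}$. Thus $\mathbb P^1$ is a good moduli space for $[\Sigma^\circ/G]$, and the criterion applies to $[\Sigma^\circ/G]\to[U/G]$. ∎

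## 4. Non-projectivity of the unibranch moduli spaces

In this section, we prove Part (2) of the Main Theorem. Let $X_d^{\mathrm{uni}}\subset X_d$ be the reduced unibranch locus. Fix a reduced divisor $Z\subset\mathbb P^1$ of degree $d-2$.

**Proposition 4.1.** *Let $d\ge4$, and let $U\subset X_d^{\mathrm{uni}}$ be an invariant open subspace meeting the image of $\gamma$. If $[U/G]$ has a projective good moduli space, then $\gamma^{-1}(U)$ is the locus of GIT semistable binary forms.*

**Proposition 4.2.** *Let $d\ge2$, and let $U\subset X_d^{\mathrm{uni}}$ be an open subspace containing $\gamma(2[z]+Z)$ for all $z\in\mathbb P^1$. Then no line bundle on $U$ has positive degree on every complete curve in $U$.*

*Proof of the Main Theorem (2).* After passing to reductions, we may suppose that $U\subset X_d^{\mathrm{uni}}$ meets the image of $\gamma$ and that $[U/G]$ has a projective good moduli space $M$.

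The divisors $2[z]+Z$ have multiplicities at most $3\le d/2$, so they are semistable. By Proposition 4.1, the hypothesis of Proposition 4.2 holds. On the other hand, $U\to M$ is affine, so it contracts no complete curve. The pullback of an ample line bundle on $M$ now contradicts Proposition 4.2. ∎

### 4.1. The cuspidal locus

*Proof of Proposition 4.1.* Let $M$ be the good moduli space, and put $V=\gamma^{-1}(U)\subset\mathbb P^d$. Since $\gamma$ is finite, $V\to M$ is affine and $[V/G]$ has a good moduli space finite over $M$ [Alp13, Lemma 4.14 and Theorem 4.16]. This space is proper, so invariant regular functions on $V$ are constant.

Suppose that $\mathbb P^d\smallsetminus V$ has a component of codimension one. Its equation $I$ is $\mathrm{SL}_2$-invariant. Then $J^{\deg I}/I^{\deg J}$ is constant for every homogeneous invariant $J$. This is impossible, because the GIT quotient has dimension $d-3>0$. So the complement of $V$ has codimension at least two.

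Choose a very ample line bundle on $M$. Its sections pull back to invariants $s$ of some fixed degree $m$, and the affine open sets $V_s$ cover $V$. The complement of $V_s$ in $\mathbb P^d_s$ has codimension at least two, so $V_s=\mathbb P^d_s$. In particular, $m>0$.

Therefore $V$ is the preimage of a nonempty open subset of the GIT quotient. That subset is the good moduli space of $[V/G]$, so it is proper. Hence it is the whole quotient. ∎

### 4.2. A surface of ramphoid cusps

Let $\mathcal J$ be the rank two bundle on $\mathbb P^1$ with fibers
$$\mathcal J_z=\Omega(-[z]-Z)\big/\Omega(-3[z]-Z).$$
Let $p\colon Y\to\mathbb P^1$ be the ruled surface of pairs $(z,\ell)$, where $\ell\subset\mathcal J_z$ is a line. Let $F$ denote a fiber of $p$, and let $\Delta\subset Y$ be the section
$$\ell=\Omega(-2[z]-Z)\big/\Omega(-3[z]-Z).$$

For $(z,\ell)\in Y$, put $D=3[z]+Z$ and
$$B=\ker\big(\mathcal O_{2D}\xrightarrow{\ f\mapsto df\ }\Omega|_D/\ell\big).$$
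The quotient $\Omega|_D/\ell$ has rank $d$. For $z\notin Z$, the conditions defining $B$ say that $f'$ vanishes on $Z$ and at $z$, and that $(f''(z),f'''(z))$ lies on a given line. By the Leibniz rule, they define a subalgebra.

By §2.1, we obtain a morphism
$$\varphi\colon Y\to X_d^{\mathrm{uni}}.$$
The curves are unibranch because $B$ contains all idempotents of $\mathcal O_{2D}$. On $\Delta$, the morphism is $z\mapsto\gamma(2[z]+Z)$.

Put $N=\varphi^*\det Q$. Then
$$N\cdot F=1,\qquad N\cdot\Delta=-2d-2.\tag{4.1}$$
Indeed, on $F$ the bundle $Q$ is the quotient of a trivial bundle by $\mathcal O(-1)$. On $\Delta$ it is $\Omega|_{2[z]+Z}$. The graded pieces of the latter are a trivial bundle and the line bundles $\Omega(-Z)$ and $\Omega^{\otimes2}(-Z)$, of degrees $-d$ and $-d-2$.

Let $\mathcal I$ be the ideal of $\Delta$, and let $2\Delta$ be the subscheme defined by $\mathcal I^2$. We identify $\Delta$ with $\mathbb P^1$ using $p$.

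**Lemma 4.3.** *There is a retraction $r\colon2\Delta\to\Delta$ such that $\varphi|_{2\Delta}=\varphi|_\Delta\circ r$. The derivation $p^*-r^*$ induces an isomorphism $\Omega\to\mathcal I/\mathcal I^2$.*

*Proof.* Work near a point of $\Delta$. Choose a coordinate $x$ in which that point and $Z$ are finite, and let $P(x)$ be the equation of $Z$. There are local coordinates $(z,c)$ on $Y$, with $\Delta=\{c=0\}$, in which $\ell$ is spanned by $(x-z)(x-z+c)P\,dx$. The crimping consists of the functions $f$ with
$$df\in(x-z)P\cdot H\,dx,\qquad H=\mathcal O_Y\cdot(x-z+c)+(x-z)^2\mathcal O_Y[x].$$

Modulo $c^2$, we have
$$(x-z)^2=(x-z+c)(x-z-c),\qquad(x-z)(x-z+c)=(x-z)^2+c\,(x-z+c).$$
So over $2\Delta$, the module $H$ is the ideal generated by $x-z+c$. Moreover,
$$(x-z)(x-z+c)=(x-z+c/2)^2\pmod{c^2}.$$
Thus the family over $2\Delta$ is $\gamma(2[r]+Z)$, where $r=z-c/2$.

The family determines the divisor $2[r]$, and doubling is a closed immersion $\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1$. So the local maps $r$ glue. Finally, $p^*-r^*$ sends $dx$ to $c/2$, which generates $\mathcal I/\mathcal I^2$. ∎

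### 4.3. The first-order obstruction

*Proof of Proposition 4.2.* The kernel of $\operatorname{Pic}(2\Delta)\to\operatorname{Pic}(\Delta)$ is $H^1(\Delta,\mathcal I/\mathcal I^2)$. Lemma 4.3 identifies it with $H^1(\mathbb P^1,\Omega)\simeq k$. Define a homomorphism
$$\operatorname{ob}\colon\operatorname{Pic}(Y)\to k,\qquad L\mapsto\big[L|_{2\Delta}\otimes r^*(L|_\Delta)^{-1}\big].$$

If $u$ is a transition function of $\mathcal O_{\mathbb P^1}(1)$, then $p^*u/r^*u$ corresponds to $1+d\log u$. Hence $\operatorname{ob}(p^*\mathcal O(1))$ is the nonzero class $c_1(\mathcal O(1))\in H^1(\mathbb P^1,\Omega)$. Since $k$ has characteristic zero and $\operatorname{Pic}(Y)\simeq\mathbb Z^2$, the kernel of $\operatorname{ob}$ has rank at most one.

By Lemma 4.3, this kernel contains $N$, which is primitive by (4.1). Therefore
$$\ker(\operatorname{ob})=\mathbb Z\cdot N.\tag{4.2}$$

We claim that every curve $\Gamma\subset Y$ meets $\Delta$. Otherwise $\mathcal O(\Gamma)$ is trivial on $2\Delta$, so it is a power of $N$. Its degree on $\Delta$ is zero, so it is trivial by (4.1). This is impossible.

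The open set $Y^\circ=\varphi^{-1}(U)$ contains $\Delta$. By the claim, its complement is finite, so it contains a general fiber $F$.

Now let $L$ be a line bundle on $U$, and extend $\varphi^*L$ from $Y^\circ$ to the smooth surface $Y$. By Lemma 4.3, the extension lies in $\ker(\operatorname{ob})$. By (4.2), it equals $N^{\otimes m}$ for some $m\in\mathbb Z$. Its degrees on $F$ and $\Delta$ are
$$m\qquad\text{and}\qquad-(2d+2)m,$$
which are not both positive. By (4.1), neither curve is contracted by $\varphi$, so their images are complete curves in $U$. ∎

### 4.4. Application to $\Theta$-stability

*Proof of Corollary 1.1.* In a $\Theta$-stratification of a quotient by $G$, the stabilizer of an unstable point preserves its nontrivial Harder–Narasimhan filtration [HL14]. It therefore lies in a Borel subgroup and fixes a point of $\mathbb P^1$.

Let $C$ be the curve with ordinary cusps at the $d$-th roots of unity. Its stabilizer contains the dihedral group of order $2d$, which fixes no point of $\mathbb P^1$. Thus $C$ is semistable for every $\Theta$-stratification of $\mathcal R_d^{\mathrm{uni}}$ or of $\mathcal R_d$.

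The first assertion now follows from Part (2) of the Main Theorem. The curve $C$ is also a limit of nodal curves, obtained by splitting each double pole of its forms into two simple poles. So every open substack of $\mathcal R_d$ containing $C$ contains a nodal curve, and the second assertion follows from Part (1). ∎
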